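\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Bounded entropy with far field vacuum]{A short proof of the uniform boundedness of entropy for heat conductive gases with far field vacuum in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xin proved that strong solutions of the heat conductive compressible Navier--Stokes equations in $\mathbb R^3$ retain bounded entropy and $L^2$ regularity when the initial density decays slowly. We give a shorter proof. Both entropy bounds come from comparing the temperature with explicit barriers, and the viscous heating is controlled by one application of Duhamel's formula on balls of radius comparable to $\rho_0^{-1/2}$. No De Giorgi iteration and no higher order energy estimate is needed, and the assumption on $\Delta\rho_0$ is removed. One clause of the original theorem, on the $L^2$ regularity of the velocity alone, is false as printed. We give a counterexample, and we prove that clause under a hypothesis weaker than the one its original proof uses.
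\end{abstract}

\maketitle

\section{Introduction}

The density $\rho\geq0$, velocity $u$, and temperature $\theta\geq0$ of a viscous, heat conductive ideal gas in $\mathbb R^3$ obey
\begin{align}
\partial_t\rho+\dv(\rho u)&=0,\label{RHO}\\
\rho(\partial_tu+(u\cdot\nabla)u)-Lu+\nabla p&=0,\label{U}\\
c_v\rho(\partial_t\theta+u\cdot\nabla\theta)+p\dv u-\kappa\Delta\theta&=\mathcal Q(\nabla u),\label{THETA}
\end{align}
where $p=R\rho\theta$ and
$$
Lu=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\qquad
\mathcal Q(\nabla u)=\frac\mu2|\nabla u+(\nabla u)^T|^2+\lambda(\dv u)^2 .
$$
The constants satisfy $R,c_v,\kappa,\mu>0$ and $2\mu+3\lambda>0$. In particular, $\mu+\lambda>0$ and $0\leq\mathcal Q(\nabla u)\leq C|\nabla u|^2$. With $\gamma=1+R/c_v$ and a constant $A>0$, the specific entropy is
\begin{equation}\label{ENT}
s=c_v\Big(\log\frac RA+\log\theta-(\gamma-1)\log\rho\Big)=c_v\log\frac{p}{A\rho^\gamma}.
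\end{equation}
We prescribe the initial values
\begin{equation}\label{IC}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),
\end{equation}
and write $p_0$ and $s_0$ for the initial pressure and entropy.

Strong solutions with vacuum were constructed locally in time by Cho--Kim \cite{CK}, and globally under smallness conditions in, e.g., \cite{HL,LI}. These results concern homogeneous Sobolev norms. They give no bound on $s$, since such a bound means that $\theta$ vanishes at exactly the rate $\rho^{\gamma-1}$. For compactly supported densities, there are obstructions to global smooth solutions with bounded entropy and to local solutions in inhomogeneous spaces, see Xin \cite{XIN} and Li--Wang--Xin \cite{LWX}.

Li and Xin found that the picture changes when the vacuum lies only at infinity and $\rho_0$ decays no faster than $|x|^{-2}$. They proved that the entropy then stays bounded, first in one dimension \cite{LX1,LX2} and then in three \cite{LX}. In \cite{LX4} they showed that the exponent $2$ is sharp in one dimension. Liu--Zhong \cite{LZ} extended \cite{LX} to magnetohydrodynamics. The three-dimensional proofs in \cite{LX,LZ}, which are the only ones we know, combine a hierarchy of singularly weighted energy estimates with two De Giorgi iterations. The purpose of this paper is to prove the main theorem of \cite{LX} without that machinery.

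We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\mathbb R^3)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Integrals with no domain indicated are over $\mathbb R^3$. The homogeneous spaces are $D_0^1=\{f\in L^6:\nabla f\in L^2\}$, $D^{2,r}=\{f\in L^1_{loc}:\nabla f,\nabla^2f\in L^r\}$, and $D^2=D^{2,2}$. The class of solutions is that of \cite{LX}.

\begin{definition}\label{DEF}
Let $q\in(3,6]$, $0<T<\infty$, and
\begin{equation}\label{AID}
0\leq\rho_0\in H^1\cap W^{1,q},\quad u_0\in D_0^1\cap D^2,\quad0\leq\theta_0\in D_0^1\cap D^2.
\end{equation}
A strong solution on $\mathbb R^3\times(0,T)$ is a triple $(\rho,u,\theta)$ which satisfies \eqref{RHO}--\eqref{THETA} a.e., takes the values \eqref{IC}, and has the regularity
\begin{gather*}
\rho\in C([0,T];H^1\cap W^{1,q}),\quad\partial_t\rho\in C([0,T];L^2\cap L^q),\\
u,\theta\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
\partial_tu,\partial_t\theta\in L^2(0,T;D_0^1),\quad\sqrt\rho\,\partial_tu,\sqrt\rho\,\partial_t\theta\in L^\infty(0,T;L^2).
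\end{gather*}
\end{definition}

We recall the local existence theorem in the form given in \cite[Theorem 1.1]{LX}. It is used only for the counterexample below.

\begin{theorem}[Local existence, see \cite{CK}]\label{LOCAL}
If \eqref{AID} holds and
\begin{equation}\label{COM}
-Lu_0+\nabla p_0=\sqrt{\rho_0}\,g_1,\qquad-\kappa\Delta\theta_0-\mathcal Q(\nabla u_0)=\sqrt{\rho_0}\,g_2
\end{equation}
with $g_1,g_2\in L^2$, then a strong solution exists for some $T>0$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{MAIN}
Let $(\rho,u,\theta)$ be any strong solution on $\mathbb R^3\times(0,T)$. Suppose that, for some $K_1>0$,
\begin{equation}\tag{H1}
\rho_0>0\quad\text{and}\quad|\nabla\rho_0|\leq K_1\rho_0^{3/2}\quad\text{on }\mathbb R^3.
\end{equation}

(i) If $u_0\in L^2$ and $\theta_0\nabla\log\rho_0\in L^2$, then $u\in L^\infty(0,T;L^2)$.

(ii) If $u_0/\sqrt{\rho_0},\,\theta_0\in L^2$, then $u/\sqrt\rho,\,\theta\in L^\infty(0,T;L^2)$.

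(iii) If $\inf s_0>-\infty$, then $\inf_{\mathbb R^3\times(0,T)}s>-\infty$.

(iv) If $\sup s_0<\infty$ and, with $\mathscr S_0=-Lu_0+\nabla p_0$,
$$
\rho_0^{\frac{1-\gamma}2}u_0,\quad\rho_0^{-\frac\gamma2}\nabla u_0,\quad\rho_0^{1-\frac\gamma2}\theta_0,\quad\rho_0^{1-\frac\gamma2}\nabla\theta_0,\quad\rho_0^{-\frac\gamma2}\mathscr S_0\in L^2,
$$
then $\sup_{\mathbb R^3\times(0,T)}s<\infty$.
\end{theorem}

Parts (ii)--(iv) are those of \cite[Theorem 1.3]{LX}, except that (iii) and (iv) are stated there under the further assumption
\begin{equation}\tag{H2}
|\Delta\rho_0|\leq K_2\rho_0^2,
\end{equation}
which we do not need. Part (i) is stated there without the condition on $\theta_0$. In that form it is false.

\begin{proposition}\label{COUNTER}
There are smooth data with $u_0=0$, satisfying \eqref{AID}, \eqref{COM}, (H1), and (H2), such that every strong solution has $u\notin L^\infty(0,T;L^2)$, however small $T>0$ is.
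\end{proposition}

\begin{remark}[About the hypothesis in (i)]
The proof of (i) in \cite{LX} applies Proposition 2.2 of that paper with $\alpha=1$, which requires $\sqrt{\rho_0}\,\theta_0\in L^2$. By (H1), this implies $\theta_0\nabla\log\rho_0\in L^2$. Hence our (i) covers all data to which that proof applies, including all data with $\rho_0\theta_0\in L^1$. By Hardy's inequality, our condition is also automatic when $|\nabla\rho_0|\leq C\rho_0/|x|$, as for the model densities $K\langle x\rangle^{-\ell}$.
\end{remark}

\begin{remark}[About the constants]
The bounds obtained in \cite{LX} depend on the solution only through $\int_0^T(\|\sqrt{\rho_0}u\|_\infty^2+\|\nabla u\|_\infty^2)dt$. Ours involve further norms from Definition \ref{DEF}. These are finite for every strong solution, so the statement of the theorem is unaffected.
\end{remark}

The proof runs as follows. Hypothesis (H1) says that $\rho_0^{-1/2}$ is Lipschitz. Averaging at this length scale gives a smooth function $\sigma$ comparable to $\rho_0$, whose powers, multiplied by functions of time, are barriers for the temperature. This proves (iii) at once. The same barriers prove (iv) once $\rho_0^{-\gamma/2}\nabla u\in L^2(0,T;L^\infty)$ is known. To get this bound, we rescale \eqref{U} to a unit ball, freeze its coefficient at the center, and apply Duhamel's formula. The key observation is that the viscous heating is quadratic in $\nabla u$, so the velocity needs only half of the decay $\rho_0^\gamma$ of the pressure. The spare decay can be traded against the unweighted H\"older continuity of $p$, which every strong solution has, and no weighted derivative of $\rho$ or $\theta$ has to be estimated. This replaces the weighted estimates for $\nabla u$, $\nabla\theta$, and the material derivative of $u$, the weighted elliptic estimate, and both iterations in \cite{LX}.

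Several ingredients are borrowed. The comparability of $\rho$ and $\rho_0$, the test functions for (i) and (ii), and the idea of measuring $\theta$ against $e^{Mt}\rho_0^{\gamma-1}$ come from \cite{LX2,LX}. Maximum principles and rescalings were applied to the temperature in \cite{LX4}, to prove unboundedness of the entropy. The function $\sigma$ is a variant of the regularized distance \cite[Chapter VI]{ST}, and freezing a coefficient at the pole of the kernel is Levi's classical device, see \cite{FR}. Everything we need from these sources is proved below.

Section \ref{S2} contains the weights, the barriers, and one energy estimate. Section \ref{S3} gives the pointwise estimate on the velocity. Theorem \ref{MAIN} is deduced in Section \ref{S4}, and the Appendix proves Proposition \ref{COUNTER}.

\section{Weights and barriers}\label{S2}

From now on, $(\rho,u,\theta)$ is a strong solution and (H1) holds. Constants $C$ may depend on the physical constants, $q$, $T$, $K_1$, the data, and the norms in Definition \ref{DEF}. They never depend on the point $(x,t)$ or on the parameters $\delta,\varepsilon,\Lambda,x_0$ introduced below. We write $f_1\asymp f_2$ for $C^{-1}f_2\leq f_1\leq Cf_2$.

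We first record what the Sobolev embeddings give. Since $u,\theta\in C([0,T];W^{1,6})$ and $\rho\in C([0,T];W^{1,q})$, these three functions are bounded and continuous, and they tend to zero as $|x|\to\infty$, uniformly in $t$. Since $\nabla u\in L^2(0,T;W^{1,q})$ and $\partial_tu\in L^2(0,T;L^6)$, the function $\nabla u(\cdot,t)$ is continuous for a.e.\ $t$, and
$$
\phi(t):=1+\|\nabla u\|_\infty+\|\partial_tu\|_6\quad\text{belongs to }L^2(0,T).
$$
Finally, $p\in C([0,T];W^{1,q})$, so that
\begin{equation}\label{HOLDER}
|p(x,t)-p(x',t)|\leq C|x-x'|^\beta,\qquad\beta:=1-\tfrac3q\in(0,\tfrac12].
\end{equation}

\subsection{A smooth substitute for $\rho_0$}
Set $d=K_1^{-1}\rho_0^{-1/2}$. By (H1), $|\nabla d|\leq\frac12$. As $\rho_0$ is bounded, it follows that
\begin{equation}\label{D}
C^{-1}\leq d(x)\leq C\langle x\rangle,\qquad\tfrac12d(x)\leq d(y)\leq\tfrac32d(x)\quad\text{if }|y-x|\leq d(x).
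\end{equation}

\begin{proposition}\label{SIGMA}
There is a smooth function $\sigma\asymp\rho_0$ with $|\nabla\sigma|\leq C\sigma^{3/2}$ and $|\nabla^2\sigma|\leq C\sigma^2$.
\end{proposition}

\begin{proof}
Take a smooth $\eta\geq0$, supported in the unit ball and equal to $1$ on $\{|x|\leq\frac12\}$, and put
$$
\sigma(x)=\int d(y)^{-5}\,\eta\Big(\frac{x-y}{d(y)}\Big)dy .
$$
On the support of the integrand, \eqref{D} gives $d(y)\asymp d(x)$ and $|x-y|\leq2d(x)$. Hence $|\nabla^j\sigma|\leq Cd^{-2-j}$ for $j=0,1,2$. The factor $\eta$ equals $1$ when $|x-y|\leq d(x)/4$, so $\sigma\geq C^{-1}d^{-2}$.
\end{proof}

\subsection{Transport of the density}
Let $X(x,t)$ be the flow of $u$, with $X(x,0)=x$. Each $X(\cdot,t)$ is a diffeomorphism of $\mathbb R^3$. Set
$$
g=|\nabla u|+|u|/d,\qquad\text{so that }\|g\|_\infty\leq C\phi .
$$

\begin{proposition}\label{TRANS}
We have $\rho\asymp\rho_0$, $\rho_0(X(x,t))\asymp\rho_0(x)$, $\det\nabla X\asymp1$, and
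\begin{equation}\label{J}
\Big|\frac\rho{\rho_0}-1\Big|(X(x,t),t)\leq C\int_0^tg(X(x,\tau),\tau)\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{RHO}, $\rho(X,t)\det\nabla X=\rho_0(x)$. Along each trajectory,
$$
\partial_t\log\det\nabla X=(\dv u)(X,t),\qquad|\partial_t\log\rho_0(X)|\leq(|u|/d)(X,t),
$$
the latter because $|\nabla d|\leq\frac12$. Thus the logarithms of $\det\nabla X$, of $\rho_0(X)/\rho_0(x)$, and of $\rho(X,t)/\rho_0(X)$ are bounded in absolute value by the right side of \eqref{J}. That quantity is at most $C\int_0^T\phi\,dt$, and all the claims follow.
\end{proof}

We use $\rho\asymp\rho_0\asymp\sigma\asymp d^{-2}$ below without comment. The next corollary is needed only for (i) and for the counterexample.

\begin{corollary}\label{PP0}
If $\sqrt{\rho_0}\,u_0\in L^2$, then $(p-p_0)/\sqrt{\rho_0}\in L^\infty(0,T;L^2)$.
\end{corollary}

\begin{proof}
Integrating $\sqrt{\rho_0}\,\partial_tu$ and $\sqrt{\rho_0}\,\partial_t\theta$ in time shows that $\sqrt{\rho_0}(u-u_0)$ and $\sqrt{\rho_0}(\theta-\theta_0)$ lie in $L^\infty(0,T;L^2)$. Then so does $g$, and, by \eqref{J} and Minkowski's inequality, so does $\rho/\rho_0-1$. Since $\rho_0$ and $\theta_0$ are bounded,
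$$
\frac{|p-p_0|}{\sqrt{\rho_0}}\leq C\sqrt{\rho_0}\,|\theta-\theta_0|+C\Big|\frac\rho{\rho_0}-1\Big| ,
$$
which gives the claim.
\end{proof}

\subsection{Barriers for the temperature}

\begin{proposition}\label{BARRIER}
There is a constant $C_0$ such that, with $\Phi(t)=C_0\int_0^t\phi\,d\tau$, the following hold.

(a) If $\theta_0\geq m\sigma^{\gamma-1}$ for a constant $m>0$, then $\theta\geq me^{-\Phi}\sigma^{\gamma-1}$.

(b) Let $w=\sigma^{\gamma-1}+\delta\sigma^{-1}$ with $\delta>0$. If $\theta_0\leq Mw$ and $\mathcal Q(\nabla u)\leq c_vb(t)\rho w$, where $M\geq0$ and $0\leq b\in L^1(0,T)$, then
$$
\theta\leq e^{\Phi}\Big(M+\int_0^tb\,d\tau\Big)w .
$$
\end{proposition}

\begin{proof}
Equation \eqref{THETA} reads $\mathcal H\theta=\mathcal Q(\nabla u)$, where
$$
\mathcal Hz:=c_v\rho(\partial_tz+u\cdot\nabla z)+R\rho z\dv u-\kappa\Delta z .
$$
Proposition \ref{SIGMA} gives $|\nabla\sigma^k|\leq C\sigma^k$ and $|\Delta\sigma^k|\leq C\rho\sigma^k$ for $k\in\{-1,0,\gamma-1\}$. So we can choose $C_0$ such that $|\mathcal H\sigma^k|\leq c_vC_0\phi\rho\sigma^k$ for these $k$. Then
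$$
\mathcal H(e^{-\Phi}\sigma^k)\leq0\leq\mathcal H(e^{\Phi}\sigma^k).
$$
Let $z=me^{-\Phi}\sigma^{\gamma-1}-\theta$ in case (a), and $z=\theta-e^\Phi(M+\int_0^tb\,d\tau)w$ in case (b). In both cases $\mathcal Hz\leq0$ and $z|_{t=0}\leq0$.

For $\varepsilon>0$, put $v=(z-\varepsilon e^\Phi)_+$. We have $z\leq m\sigma^{\gamma-1}$ in case (a) and $z\leq\theta$ in case (b), so $v$ vanishes outside a ball independent of $t$. Multiplying $\mathcal H(z-\varepsilon e^\Phi)\leq0$ by $v$ and using \eqref{RHO}, we get
$$
\frac{c_v}2\frac d{dt}\int\rho v^2dx+\kappa\int|\nabla v|^2dx\leq C\phi\int\rho v^2dx .
$$
As $v|_{t=0}=0$, Gr\"onwall's inequality gives $v=0$. Letting $\varepsilon\to0$ yields $z\leq0$.
\end{proof}

\subsection{A weighted $L^2$ estimate}
This estimate serves only for (i) and (ii).

\begin{proposition}\label{ENERGY}
Let $\omega=\sigma^{-k}(1+\varepsilon|x|^2)^{-4}$, with $k\in\{1,2\}$ and $0<\varepsilon\leq1$. Let $(\pi,f)$ be either $(p,0)$ or $(p-p_0,\nabla p_0/\rho)$, so that $\nabla p=\nabla\pi+\rho f$. Then
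\begin{align}
\frac d{dt}\int\omega\rho|u|^2dx+\mu\int\omega|\nabla u|^2dx&\leq C\int\omega(\rho|u|^2+\pi^2+\rho|f|^2)dx,\label{EU}\\
c_v\frac d{dt}\int\sigma\omega\rho\theta^2dx&\leq\mu\int\omega|\nabla u|^2dx+C\phi^2\int\sigma\omega\rho\theta^2dx.\label{ET}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{D}, $|\nabla\log(1+\varepsilon|x|^2)|\leq2\langle x\rangle^{-1}\leq C\sqrt\rho$. Hence
$$
|\nabla\omega|\leq C\sqrt\rho\,\omega,\qquad|\nabla(\sigma\omega)|\leq C\sqrt\rho\,\sigma\omega .
$$
Also $\omega\leq C\varepsilon^{-4}\langle x\rangle^{-4}\in L^1\cap L^\infty$, which justifies the integrations by parts. Testing \eqref{U} with $2\omega u$, and using \eqref{RHO}, $\mu+\lambda>0$, and the boundedness of $\sqrt\rho\,u$, we get
\begin{multline*}
\frac d{dt}\int\omega\rho|u|^2dx+2\mu\int\omega|\nabla u|^2dx\\
\leq C\int\omega\Big[\rho|u|^2+\sqrt\rho\,|u|\big(|\nabla u|+|\pi|+\sqrt\rho\,|f|\big)+|\pi||\nabla u|\Big]dx .
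\end{multline*}
Testing \eqref{THETA} with $2\sigma\omega\theta$, and using $\mathcal Q(\nabla u)\leq C\phi|\nabla u|$, we get
\begin{multline*}
c_v\frac d{dt}\int\sigma\omega\rho\theta^2dx+2\kappa\int\sigma\omega|\nabla\theta|^2dx\\
\leq C\int\sigma\omega\Big[\phi\rho\theta^2+\sqrt\rho\,\theta|\nabla\theta|+\phi\theta|\nabla u|\Big]dx .
\end{multline*}
Cauchy's inequality now gives \eqref{EU} and \eqref{ET}.
\end{proof}

\section{The pointwise estimate on the velocity}\label{S3}

We begin with a linear estimate on the unit ball $B\subset\mathbb R^3$.

\begin{lemma}\label{KERNEL}
Let $0<\alpha\leq\frac12$, and let $a\in W^{1,\infty}(B)$ with $a(0)>0$. Suppose that
$$
\partial_tU=a(LU-\nabla P)+f\quad\text{in }B\times(0,T),\qquad U|_{t=0}=U_0,
$$
where $U\in C([0,T];H^2(B))\cap L^2(0,T;W^{2,q}(B))$, $\partial_tU\in L^2(0,T;L^6(B))$, and $P\in L^2(0,T;W^{1,q}(B))$. Suppose also that
$$
E(t):=\|U\|_{W^{1,\infty}(B)}+\sup_{0<|y|<1}\frac{|P(y,t)-P(0,t)|}{|y|^\alpha}+\|f\|_{L^6(B)}
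$$
is integrable. Then, for a.e.\ $t\in(0,T)$,
\begin{multline*}
|U(0,t)|+|\nabla U(0,t)|\leq Ct^{-\frac14}\big(\|LU_0\|_{L^2(B)}+\|U_0\|_{H^1(B)}\big)\\
+C\int_0^t(t-\tau)^{\frac\alpha2-1}E(\tau)\,d\tau,
\end{multline*}
where $C$ depends only on $\mu,\lambda,\alpha,T,a(0)$, and a bound for $\|a\|_{W^{1,\infty}(B)}$.
\end{lemma}

\begin{proof}
Put $a_0=a(0)$. The fundamental matrix of $\partial_t-a_0L$ is $\Gamma_t(y)=t^{-3/2}\Gamma_1(y/\sqrt t)$, where
$$
\widehat\Gamma_1(\xi)=e^{-a_0\mu|\xi|^2}I-\xi\otimes\xi\int_{a_0\mu}^{a_0(2\mu+\lambda)}e^{-r|\xi|^2}dr .
$$
This formula is checked by applying both sides to vectors parallel and orthogonal to $\xi$. It shows that $\Gamma_1$ is a Schwartz function. By scaling, with $r'$ the exponent conjugate to $r$,
\begin{equation}\label{GAMMA}
\|\nabla^j\Gamma_t\|_{r'}=C_{j,r}\,t^{-\frac j2-\frac3{2r}},\qquad\int|y|^\alpha|\nabla^j\Gamma_t|\,dy=C_j\,t^{\frac{\alpha-j}2}.
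\end{equation}

Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $0$, and set $V=\chi U$ and $\widetilde P=P-P(0,t)$. Write $LU=\dv\mathbb S$, with $\mathbb S=\mu\nabla U+(\mu+\lambda)(\dv U)I$. Then, on $\mathbb R^3$,
$$
\partial_tV-a_0LV=\dv F_1+F_0,
$$
where
\begin{align*}
F_1&=\chi(a-a_0)\mathbb S-\chi a\widetilde PI,\\
F_0&=\chi f+a_0\big(\chi LU-L(\chi U)\big)-\mathbb S\,\nabla\big(\chi(a-a_0)\big)+\widetilde P\,\nabla(\chi a).
\end{align*}
The commutator $\chi LU-L(\chi U)$ involves only $U$ and $\nabla U$. Therefore
$$
|F_1(y,t)|\leq C|y|^\alpha E(t),\qquad\|F_0\|_6\leq CE(t).
$$

Duhamel's formula reads
$$
V(t)=\Gamma_t*(\chi U_0)+\int_0^t\Gamma_{t-\tau}*(\dv F_1+F_0)(\tau)\,d\tau .
$$
The source $\partial_tV-a_0LV$ lies in $L^2(0,T;L^q)$, and $\frac12+\frac3{2q}<1$. So by \eqref{GAMMA}, for a.e.\ $t$, the integral converges in the space of bounded $C^1$ functions with bounded gradient. We may thus differentiate it and evaluate at $y=0$. Moving the divergence onto the kernel, we find for $j=0,1$ that
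\begin{align*}
\big|\nabla^j\Gamma_{t-\tau}*(\dv F_1+F_0)(\tau)\big|(0)
&\leq C\Big((t-\tau)^{\frac{\alpha-j-1}2}+(t-\tau)^{-\frac j2-\frac14}\Big)E(\tau)\\
&\leq C(t-\tau)^{\frac\alpha2-1}E(\tau).
\end{align*}
For the initial term, \eqref{GAMMA} and the Sobolev and Plancherel theorems give
$$
\|\Gamma_t*(\chi U_0)\|_{W^{1,\infty}}\leq Ct^{-\frac14}\|\chi U_0\|_{W^{1,6}}\leq Ct^{-\frac14}\big(\|L(\chi U_0)\|_2+\|\chi U_0\|_2\big).
$$
The last bracket is at most $C(\|LU_0\|_{L^2(B)}+\|U_0\|_{H^1(B)})$. Since $V=U$ near $0$, the lemma follows.
\end{proof}

Combining this lemma with the upper barrier gives the main estimate.

\begin{proposition}\label{UPPER}
If $\sup s_0<\infty$ and
\begin{equation}\label{DATA}
\rho_0^{\frac{1-\gamma}2}u_0,\quad\rho_0^{-\frac\gamma2}\nabla u_0,\quad\rho_0^{-\frac\gamma2}Lu_0\in L^2,
\end{equation}
then $p\leq C\rho_0^\gamma$ on $\mathbb R^3\times(0,T)$.
\end{proposition}

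\begin{proof}
Fix $\delta>0$ and set
$$
W=(\sigma^\gamma+\delta)^{1/2},\qquad N(t)=\|g(\cdot,t)/W\|_\infty,\qquad Y(t)=1+\|N\|_{L^2(0,t)}.
$$
Since $N\leq C\delta^{-1/2}\phi$, we know that $N\in L^2(0,T)$. We shall bound $Y(T)$ independently of $\delta$.

\emph{Step 1. The velocity controls the pressure.} The function $w$ of Proposition \ref{BARRIER} equals $W^2/\sigma$. We have $\theta_0\leq Cw$ because $\sup s_0<\infty$, and $\mathcal Q(\nabla u)\leq CN^2W^2\leq CN^2\rho w$. Hence $\theta\leq CY^2w$, that is,
\begin{equation}\label{PY}
p(x,t)\leq CY(t)^2W(x)^2 .
\end{equation}

\emph{Step 2. The pressure controls the velocity.} Write \eqref{U} as
$$
\rho_0\partial_tu=Lu-\nabla p-\rho(u\cdot\nabla)u-(\rho-\rho_0)\partial_tu .
$$
Fix $x_0\in\mathbb R^3$, and put $d_0=d(x_0)$ and $W_0=W(x_0)$. For $y\in B$ and $x=x_0+d_0y$, let $U(y,t)=u(x,t)/d_0$ and $P(y,t)=p(x,t)$. These functions satisfy the equation of Lemma \ref{KERNEL} with
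$$
a=K_1^2\frac{d(x)^2}{d_0^2},\qquad f=-\frac1{d_0}\Big[\frac\rho{\rho_0}(u\cdot\nabla)u+\Big(\frac\rho{\rho_0}-1\Big)\partial_tu\Big](x,t).
$$
By \eqref{D}, we have $d_0^{-1}\leq C$, and $d\asymp d_0$ and $W\asymp W_0$ on the ball $\{|x-x_0|<d_0\}$. In particular, $a(0)=K_1^2$ and $\|a\|_{W^{1,\infty}(B)}\leq C$. We now bound the data and the three terms of $E$, with $\alpha=\beta/4$.

By a change of variables and \eqref{DATA}, with the norms on the right taken over that ball,
\begin{align*}
\|LU_0\|_{L^2(B)}+\|U_0\|_{H^1(B)}&\leq d_0^{-\frac12}\|Lu_0\|_{L^2}+d_0^{-\frac32}\big(\|\nabla u_0\|_{L^2}+\|u_0/d_0\|_{L^2}\big)\\
&\leq C\rho_0(x_0)^{\frac\gamma2}\leq CW_0 .
\end{align*}
The definition of $N$ gives $\|U\|_{W^{1,\infty}(B)}\leq CW_0N$. By Proposition \ref{TRANS}, the values of $W$ along a trajectory are comparable. So \eqref{J} gives $|\rho/\rho_0-1|\leq CW\int_0^tN\,d\tau\leq CWY$, and therefore
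$$
\|f\|_{L^6(B)}\leq CW_0\big(\|u\|_\infty N+Yd_0^{-\frac12}\|\partial_tu\|_6\big)\leq CW_0(N+\phi Y).
$$
Finally, by \eqref{PY}, by $0\leq p\leq C\rho_0$, and by \eqref{HOLDER}, the quantity $|P(y,t)-P(0,t)|$ is bounded by each of
$$
CY^2W_0^2,\qquad Cd_0^{-2},\qquad C(d_0|y|)^\beta .
$$
Taking the geometric mean with exponents $\frac12,\frac14,\frac14$, we obtain
$$
|P(y,t)-P(0,t)|\leq CYW_0\,d_0^{\frac{\beta-2}4}|y|^{\frac\beta4}\leq CYW_0|y|^\alpha .
$$
Altogether, $E\leq CW_0(N+\phi Y)$.

Now $|U(0,t)|+|\nabla U(0,t)|=g(x_0,t)$. We apply Lemma \ref{KERNEL}, divide by $W_0$, and take the supremum over a countable dense set of points $x_0$. Since $g(\cdot,t)$ is continuous for a.e.\ $t$, this gives
\begin{equation}\label{VOLTERRA}
N(t)\leq Ct^{-\frac14}+C\int_0^t(t-\tau)^{\frac\alpha2-1}(N+\phi Y)(\tau)\,d\tau\quad\text{for a.e.\ }t.
\end{equation}

\emph{Step 3. Closing the estimate.} For $\Lambda\geq1$, let $Z=\|e^{-\Lambda t}N\|_{L^2(0,T)}<\infty$. Then $e^{-\Lambda t}Y(t)\leq1+Z$. Multiply \eqref{VOLTERRA} by $e^{-\Lambda t}$ and apply Young's convolution inequality. Since $\int_0^\infty e^{-\Lambda t}t^{\alpha/2-1}dt=C\Lambda^{-\alpha/2}$ and $t^{-1/4},\phi\in L^2(0,T)$, we get
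$$
Z\leq C+C\Lambda^{-\alpha/2}(1+Z).
$$
Fixing $\Lambda$ large, independently of $\delta$, gives $Z\leq C$, and so $Y(T)\leq C$. By \eqref{PY}, $p\leq C(\sigma^\gamma+\delta)$. It remains to let $\delta\to0$.
\end{proof}

\section{Entropy bounds and $L^2$ regularity: proof of Theorem \ref{MAIN}}\label{S4}

\begin{proof}[Proof of Theorem \ref{MAIN}]
(i) Use \eqref{EU} with $k=1$ and $(\pi,f)=(p-p_0,\nabla p_0/\rho)$. We have
$$
\omega(\pi^2+\rho|f|^2)\leq C\frac{(p-p_0)^2}{\rho_0}+C|\nabla\theta_0+\theta_0\nabla\log\rho_0|^2 .
$$
By Corollary \ref{PP0} and the hypothesis, the right side is bounded in $L^1$, uniformly in $t$. Gr\"onwall's inequality gives $\int\omega\rho|u|^2dx\leq C(1+\|u_0\|_2^2)$. Letting $\varepsilon\to0$, we obtain $\|u\|_2\leq C$ by monotone convergence.

(ii) Take $k=2$ and $(\pi,f)=(p,0)$, and add \eqref{EU} to \eqref{ET}. Since $p^2\leq C\sigma\rho\theta^2$, the quantity $\mathcal E=\int\omega\rho(|u|^2+c_v\sigma\theta^2)dx$ satisfies $\mathcal E'\leq C\phi^2\mathcal E$. Gr\"onwall's inequality and the limit $\varepsilon\to0$ give
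$$
\|u/\sqrt\rho\|_2^2+\|\theta\|_2^2\leq C\big(\|u_0/\sqrt{\rho_0}\|_2^2+\|\theta_0\|_2^2\big).
$$

(iii) The hypothesis means that $\theta_0\geq m\sigma^{\gamma-1}$ for some $m>0$. Proposition \ref{BARRIER}(a) gives $\theta\geq C^{-1}\rho^{\gamma-1}$, so $s$ is bounded below by \eqref{ENT}.

(iv) By (H1) and the boundedness of $\rho_0$,
$$
|Lu_0|\leq|\mathscr S_0|+|\nabla p_0|\leq|\mathscr S_0|+C\rho_0(|\nabla\theta_0|+\theta_0).
$$
Hence \eqref{DATA} holds. Proposition \ref{UPPER} gives $p\leq C\rho^\gamma$, so $s$ is bounded above by \eqref{ENT}.
\end{proof}

\section{Appendix: a counterexample}

This appendix is not used in the proof of Theorem \ref{MAIN}.

\begin{proof}[Proof of Proposition \ref{COUNTER}]
Write $r=|x|$. Let $u_0=0$, and let $\rho_0,\theta_0$ be smooth positive functions with
$$
\rho_0=r^{-8/5}\big(2+\sin r^{1/5}\big),\qquad\theta_0=r^{-3/5}\qquad\text{for }r\geq1 .
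$$
As $r\to\infty$, we have $|\nabla^j\rho_0|=O(r^{-(8+4j)/5})$, which gives (H1) and (H2). Condition \eqref{AID} is immediate. So is \eqref{COM}, because $\nabla p_0/\sqrt{\rho_0}=O(r^{-11/5})$ and $\Delta\theta_0/\sqrt{\rho_0}=O(r^{-9/5})$. By Theorem \ref{LOCAL}, a strong solution exists for a short time.

Suppose that some strong solution has $u\in L^\infty(0,T;L^2)$. Then $u(T)\in L^2$ as well, by Fatou's lemma. Fix a nonzero $\zeta\in C_c^\infty((1,2))$ with $\zeta\geq0$, and for $n\geq1$ set
$$
\varphi_n(x)=\zeta(r/n)\cos(r^{1/5})\,\frac xr .
$$
Testing the conservative form of \eqref{U} with $\varphi_n$ gives
\begin{multline}\label{TEST}
T\int\nabla p_0\cdot\varphi_n\,dx=-\int(\rho u)(T)\cdot\varphi_n\,dx\\
+\int_0^T\!\!\int\Big[u\cdot L\varphi_n+\rho u\otimes u:\nabla\varphi_n+(p-p_0)\dv\varphi_n\Big]dx\,dt .
\end{multline}
The support of $\varphi_n$ has volume $O(n^3)$. On it, $\rho\leq C\rho_0\leq Cn^{-8/5}$ and $|\nabla^j\varphi_n|\leq Cn^{-4j/5}$ for $j\leq2$. By the Cauchy--Schwarz inequality, the assumed bound on $u$, and Corollary \ref{PP0}, each term on the right of \eqref{TEST} is $O(n^{-8/5}n^{3/2})=O(n^{-1/10})$.

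On the other hand, $\partial_rp_0=\frac R5r^{-3}\cos r^{1/5}+O(r^{-16/5})$. By the Riemann--Lebesgue lemma, as $n\to\infty$,
\begin{align*}
\int\nabla p_0\cdot\varphi_n\,dx&=\frac{4\pi R}5\int_1^2\zeta(r)\cos^2\big((nr)^{1/5}\big)\frac{dr}r+O(n^{-1/5})\\
&\longrightarrow\frac{2\pi R}5\int_1^2\zeta(r)\frac{dr}r>0 .
\end{align*}
This contradicts \eqref{TEST}.
\end{proof}

\end{document}
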